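\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\iC}{\overset{\leftharpoonup}{C}}
\newcommand{\oC}{\overset{\rightharpoonup}{C}}

\begin{document}
\title{Hamiltonian cycles in $\frac32$-tough $(P_2\cup P_3)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
For a real number $t>0$, a graph is $t$-tough if at least $tk$ vertices must be deleted to split it into $k\ge 2$ components. Chv\'atal conjectured that some fixed toughness forces a hamiltonian cycle in all graphs of order at least three. A graph is $(P_2\cup P_3)$-free if no five of its vertices induce the disjoint union of an edge and a three-vertex path. Shan proved the conjecture for these graphs with toughness 15. We lower this to the best possible value: every $\frac32$-tough $(P_2\cup P_3)$-free graph of order at least three is hamiltonian. This also extends the recent theorem of Chen, Fan and Liu on $\frac32$-tough $2K_2$-free graphs.

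\vspace{2mm}

\section{Introduction}

All graphs here are finite and simple. Let $G$ be a graph. We write $u\sim v$ when $uv\in E(G)$, and use $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$. A subscript is added when these are taken in a graph other than $G$. For $S\subseteq V(G)$, the set $N(S)$ consists of the vertices outside $S$ with a neighbor in $S$, and $G[S]$ is the subgraph induced by $S$. Two disjoint vertex sets are {\it adjacent\/} if some edge joins them, and {\it anticomplete\/} otherwise. We apply this terminology to vertices, edges and subgraphs through their vertex sets. The independence number of $G$ is $\alpha(G)$, and its number of components is $c(G)$.

Following Chv\'atal~\cite{Chvatal}, we call $G$ {\it $t$-tough\/} if $|S|\ge t\cdot c(G-S)$ whenever $c(G-S)\ge2$. Hamiltonian graphs are 1-tough. Chv\'atal's toughness conjecture asks for a constant $t_0$ such that all $t_0$-tough graphs of order at least three are hamiltonian. The conjecture remains open, and examples of Bauer, Broersma and Veldman~\cite{BBV} rule out every $t_0<\frac94$. The survey~\cite{Survey} describes many classes in which it holds.

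One line of work begins with {\it split\/} graphs, whose vertex set is the union of a clique and an independent set. Kratsch, Lehel and M\"uller~\cite{KLM} showed that toughness $\frac32$ is enough for them. A graph is {\it $F$-free\/} if none of its induced subgraphs is isomorphic to $F$. Split graphs are $2K_2$-free, and for $2K_2$-free graphs the conjecture was proved by Broersma, Patel and Pyatkin~\cite{BPP} with $t_0=25$. The constant was reduced to 3 by Shan~\cite{Shan3}, to 2 by Ota and Sanka~\cite{OS}, and very recently to $\frac32$ by Chen, Fan and Liu~\cite{CFL}.

Write $P_\ell$ for the path of order $\ell$, and $P_2\cup P_3$ for the disjoint union of $P_2$ and $P_3$. Every $2K_2$-free graph is $(P_2\cup P_3)$-free. Shan~\cite{Shan15} proved the conjecture for this larger class with $t_0=15$, which to our knowledge is still the best bound in the literature. Toughness $\frac32$ is known to give a 2-factor in these graphs; see Sanka~\cite{Sanka} and Grimm, Johnsen and Shan~\cite{GJS}. We show that it gives a hamiltonian cycle.

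\begin{THM}\label{main}
Every $\frac32$-tough $(P_2\cup P_3)$-free graph of order at least three is hamiltonian.
\end{THM}

The constant is best possible. For each $\ell\ge1$, Chv\'atal~\cite{Chvatal} constructed a nonhamiltonian split graph of toughness $\frac{3\ell}{2\ell+1}$, and these graphs are $(P_2\cup P_3)$-free.

Theorem~\ref{main} contains the theorem of Chen, Fan and Liu, and our proof does not rely on theirs. In a $2K_2$-free graph, the vertices anticomplete to an edge are independent, and two nonadjacent vertices have nested neighborhoods in any independent set. These facts drive the arguments of~\cite{OS} and~\cite{CFL}, and both fail for $(P_2\cup P_3)$-free graphs.

Our proof studies the set $Z$ of vertices omitted by cycles whose vertex sets are maximal under inclusion. We show that in a counterexample $Z$ must contain two adjacent vertices, and then that it cannot. Several earlier ideas enter. Ota and Sanka~\cite{OS} used a degree bound to prove that an analogous set, defined through 2-factors, is independent. Covering an independent set by disjoint paths goes back to~\cite{KLM}. Such paths are joined through their end edges in~\cite{CFL}, and Lemma~\ref{forest} extends that step to our class. Lemma~\ref{hopping} adapts Woodall's Hopping Lemma~\cite{Woodall} to cycles that need not be longest. Cutsets that leave only complete components are a main tool of~\cite{Shan15}. The principal new steps are Lemma~\ref{cover}, which bounds the degrees in $Z$ by $\frac{3}{10}|V(G)|$, and a count that compares the cycles omitting the two ends of an edge.

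\section{Proof of Theorem~\ref{main}}

We first fix some terminology. Each cycle $C$ is given an orientation. The vertices following and preceding $v$ on $C$ are $v^+$ and $v^-$, and for $S\subseteq V(C)$ we put $S^+=\{v^+\mid v\in S\}$ and $S^-=\{v^-\mid v\in S\}$. The path from $u$ to $v$ along the orientation is $u\oC v$, and the one against it is $u\iC v$. For a path $P$, the subpath from $u$ to $v$ is $uPv$. A cycle is {\it maximal\/} if its vertex set is not properly contained in the vertex set of another cycle. A {\it linear forest\/} is a graph whose components are paths, and a {\it vertex cover\/} is a set of vertices meeting every edge.

We use two known theorems.

\begin{LEM}[Kratsch, Lehel and M\"uller~\cite{KLM}]\label{split}
A $\frac32$-tough split graph of order at least three is hamiltonian.
\end{LEM}

\begin{LEM}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{CE}
A $k$-connected graph of order at least three with independence number at most $k$ is hamiltonian.
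\end{LEM}

The next lemma restates the definition of $(P_2\cup P_3)$-freeness, and will often be used without reference.

\begin{LEM}\label{basic}
Let $G$ be $(P_2\cup P_3)$-free and let $R$ be an induced subgraph of $G$.
\begin{enumerate}[(i)]
\item If $R$ is anticomplete to an edge, then $R$ is $P_3$-free. Hence its components are complete and $c(R)=\alpha(R)$.
\item If $R$ is anticomplete to an induced $P_3$, then $R$ has no edge.
\end{enumerate}
\end{LEM}

For the rest of the paper, suppose that $G$ is a counterexample to Theorem~\ref{main}, and let $n=|V(G)|$. Since $G$ is noncomplete and $\frac32$-tough, it is 3-connected. Moreover,
\begin{equation}\label{indep}
|N(I)|\ge \tfrac32|I|\ \text{ for every independent set $I$}, \qquad\text{and so}\qquad \alpha(G)\le \tfrac25 n.
\end{equation}
Indeed, for $|I|=1$ the first inequality follows from 3-connectivity, and for $|I|\ge2$ it follows from $c(G-N(I))\ge|I|$.

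\begin{LEM}\label{forest}
Let $F$ be a linear forest in $G$, and let $W$ be the set of vertices of degree two in $F$. Then some cycle of $G$ contains $W$.
\end{LEM}

\begin{proof}
Suppose not. Then $|W|\ge3$, as $G$ is 2-connected. Among the linear forests of $G$ in which all vertices of $W$ have degree two, take one with the fewest components, say $k$. Each of its components meets $W$. Join the components end to end into a path $P=v_1v_2\cdots v_m$ using $k-1$ further edges, called {\it links\/}, which need not belong to $G$. No link is incident with $W$. We have $m\ge5$, and $e=v_1v_2$ and $f=v_{m-1}v_m$ are edges of $G$. Observe that
\begin{equation}\label{nocycle}
\text{no cycle of $G\cup P$ contains all of $v_2,\dots,v_{m-1}$.}
\end{equation}
Such a cycle would contain $W$, so it would use a link. Deleting its links would leave a linear forest of $G$ with at most $k-1$ components in which all vertices of $W$ have degree two.

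By~\eqref{nocycle}, $e$ and $f$ are anticomplete, and $S=N(e)\cap N(f)$ is contained in $\{v_3,\dots,v_{m-2}\}$. Let $T=\{v_{i+1}\mid v_i\in S\}$. If some $v_{i+1}\in T$ is adjacent to $e$, then for suitable ends $p$ of $e$ and $q$ of $f$, the cycle $pPv_i\,qPv_{i+1}\,p$ violates~\eqref{nocycle}. Thus $T$ is anticomplete to $e$, and in particular $T\cap S=\emptyset$. If $v_{i+1},v_{j+1}\in T$ are adjacent and $i<j$, take an end $p$ of $e$ adjacent to $v_j$ and an end $q$ of $f$ adjacent to $v_i$. Then
$$pPv_i\,qPv_{j+1}\,v_{i+1}Pv_j\,p$$
violates~\eqref{nocycle}. Hence $T\cup\{v_1\}$ is independent, and $\alpha(G-S)\ge|S|+1$.

All components of $G-N(e)$ and of $G-N(f)$ are complete. Let $D_e$ be the component of $G-N(f)$ containing $e$, and let $D_f$ be the component of $G-N(e)$ containing $f$. The vertices of $G-S$ outside $D_e\cup D_f$ are anticomplete to both $e$ and $f$. They therefore induce a $P_3$-free graph that is anticomplete to $D_e\cup D_f$. It follows that $\alpha(G-S)\le c(G-S)+1$.

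Thus $c(G-S)\ge|S|$, and toughness forces $|S|\le1$. Then $G-S$ is connected, so $\alpha(G)\le |S|+2\le3$. By Lemma~\ref{CE}, $G$ is hamiltonian, a contradiction.
\end{proof}

Define
$$Z=\{v\in V(G)\mid \text{some maximal cycle of $G$ does not contain $v$}\}.$$

\begin{LEM}\label{Z}
The following statements hold.
\begin{enumerate}[(i)]
\item If no cycle of $G$ contains all vertices of a path $P\subseteq G$, then $P$ has an end in $Z$.
\item The graph $G[Z]$ has an edge.
\end{enumerate}
\end{LEM}

\begin{proof}
By Lemma~\ref{forest}, some maximal cycle contains the internal vertices of $P$. This cycle omits an end of $P$, which proves (i).

For (ii), suppose that $Z$ is independent. Adding all missing edges within $V(G)-Z$ produces a $\frac32$-tough split graph, which has a hamiltonian cycle by Lemma~\ref{split}. Exactly $2|Z|$ edges of that cycle are incident with $Z$, and they all belong to $G$. As $2|Z|<n$ by~\eqref{indep}, they form a linear forest in which each vertex of $Z$ has degree two. By Lemma~\ref{forest}, some maximal cycle of $G$ contains $Z$. By the definition of $Z$ this cycle omits no vertex, a contradiction.
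\end{proof}

Let $C$ be a maximal cycle and let $x\in V(G)-V(C)$. Given an independent set $Y$ containing $x$, call a path $P$ {\it $Y$-closable\/} if $V(C)\subseteq V(P)\subseteq V(G)-\{x\}$, both ends of $P$ lie in $N(Y)$, and $P$ contains every edge of $C$ incident with $Y$. In this definition the edges of $P$ are not required to belong to $G$.

\begin{LEM}\label{hopping}
There is an independent set $Y$ containing $x$ such that, with $X=N(Y)$, the following statements hold.
\begin{enumerate}[(i)]
\item $X\subseteq V(C)$ and $Y-\{x\}=X^+\cap X^-$.
\item For every $Y$-closable path $P$, the graph $G\cup P$ has a cycle with vertex set $V(P)\cup\{x\}$. Consequently, $G$ contains no $Y$-closable path, and no two vertices of $X$ are consecutive on $C$.
\end{enumerate}
\end{LEM}

\begin{proof}
The second sentence of (ii) follows from the first and the maximality of $C$, since deleting from $C$ an edge with both ends in $X$ leaves a $Y$-closable path.

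We first show that $V(G)-V(C)$ is independent. Suppose that a component $D$ of $G-V(C)$ has an edge, and let $S=N(D)$. By the maximality of $C$, no path of $G$ with vertex set $V(C)$ has both ends in $S$. Hence $S^+\cap S=\emptyset$. Also $S^+$ is independent, since an edge $u^+v^+$ with $u,v\in S$ would give the path $u\iC v^+u^+\oC v$. The graph $G-S-V(D)$ is anticomplete to $D$, so it has at least $|S|$ components by Lemma~\ref{basic}(i). Thus $c(G-S)\ge|S|+1$, contrary to toughness.

Call an independent set $Y$ containing $x$ {\it good\/} if it satisfies (ii), $X\subseteq V(C)$, and $Y-\{x\}\subseteq X^+\cap X^-$. By the previous paragraph, $\{x\}$ is good. Let $Y$ be a maximal good set, and suppose that there is a vertex $y\in(X^+\cap X^-)-Y$. It suffices to show that $Y_1=Y\cup\{y\}$ is good.

As $y^-\in X$, we have $y\notin X$, so $Y_1$ is independent. Put
$$D=\{y\}\cup(N(y)-V(C)) \qquad\text{and}\qquad S=N(D).$$
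The set $D$ is disjoint from $X\cup Y$, and $V(G)-V(C)$ is independent. Hence $S\subseteq V(C)-Y_1$. Note also that $y^-,y^+\in S$. We claim that
\begin{equation}\label{nopath}
\begin{array}{c}
\text{no path of $G$ with vertex set $V(C)$ and both ends in $S\cup X$}\\
\text{contains every edge of $C$ incident with $Y_1$.}
\end{array}
\end{equation}
Suppose that $P=u\cdots u'yv'\cdots v$ is such a path, where $\{u',v'\}=\{y^-,y^+\}\subseteq X$. If $u\notin X$, delete the edge $u'y$ and add a path of $G$ from $u$ to $y$ of length at most two with its interior in $D$. If $v\notin X$, do the same with $v$ and $v'$. The added paths are internally disjoint, because the maximality of $C$ prevents $u$ and $v$ from having a common neighbor outside $C$. The result is a $Y$-closable path in $G$. This contradiction proves~\eqref{nopath}.

By~\eqref{nopath}, the set $T=(S-\{y^-\})^+$ is disjoint from $S\cup X$, and clearly $y\notin T$. If $u^+,v^+\in T$ were adjacent, then neither would lie in $Y$, since neither lies in $X$. The path $u\iC v^+u^+\oC v$ would then violate~\eqref{nopath}. So $T$ is an independent set of size $|S|-1$ in $G-(S\cup D)$. If $|D|\ge2$, then Lemma~\ref{basic}(i) gives $c(G-S)\ge|S|\ge2$, contrary to toughness. Therefore $D=\{y\}$, and $N(Y_1)=S\cup X\subseteq V(C)$.

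Finally, let $P$ be any $Y_1$-closable path. The operation used to prove~\eqref{nopath} now adds only edges of $G$ incident with $y$. It turns $P$ into a $Y$-closable path in $G\cup P$ with the same vertex set. Hence $Y_1$ inherits (ii) from $Y$, and $Y_1$ is good.
\end{proof}

For every $x\in Z$, fix a maximal cycle $C$ omitting $x$ and sets $X,Y$ as in Lemma~\ref{hopping}. The remaining lemmas concern an arbitrary $x\in Z$, and ``closable'' will mean $Y$-closable. Put
$$s=|Y|-1,\qquad H=G-(X\cup Y),\qquad A=X^+-Y,\qquad B=X^--Y.$$
Then $H$ is anticomplete to $Y$, and $A$ and $B$ are disjoint subsets of $V(H)$, each of size $|X|-s$. The vertices of $Y$ are isolated in $G-X$, so toughness excludes $s=|X|$. Thus $H$ is nonempty and $c(G-X)\ge s+2$, which gives
\begin{equation}\label{sbound}
s\le\tfrac23(|X|-3).
\end{equation}
Each $u\in A\cup B$ has exactly one neighbor along $C$ that lies in $X$, and we denote it by $u^*$. Thus $a^*=a^-$ for $a\in A$ and $b^*=b^+$ for $b\in B$. An edge with an end in $H$ is not incident with $Y$, so a closable path is allowed to omit it. Reversing the orientation of $C$ exchanges $A$ and $B$.

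\begin{LEM}\label{AB}
The following statements hold.
\begin{enumerate}[(i)]
\item Each of $A$ and $B$ is independent and has at most one vertex outside $Z$.
\item For every $z\in X$, the graph $H-N(z)$ is $P_3$-free.
\item If an edge of $H$ is anticomplete to $u\in A\cup B$, then it is adjacent to $u^*$.
\end{enumerate}
\end{LEM}

\begin{proof}
For distinct $a,a'\in A$, the path $a^-\iC a'\,a\oC (a')^-$ is closable, and all its edges except $aa'$ lie on $C$. By Lemma~\ref{hopping}(ii), $a\not\sim a'$ and $G+aa'$ has a cycle with vertex set $V(C)\cup\{x\}$. By the maximality of $C$, this cycle uses $aa'$. Deleting $aa'$ and applying Lemma~\ref{Z}(i) shows that $a$ or $a'$ lies in $Z$. The same argument applies to $B$, proving (i).

Every vertex of $X$ has a neighbor in $Y$. If $y\in Y$ is adjacent to $z$, then $H-N(z)$ is anticomplete to the edge $yz$, which gives (ii). If $y\in Y$ is adjacent to $u^*$, then $yu^*u$ is an induced $P_3$, which gives (iii).
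\end{proof}

Let $Q=G[A\cup B]$, a bipartite graph. The {\it arc\/} of an edge $ab$ of $Q$, where $a\in A$ and $b\in B$, is the path $a\oC b$. A vertex is {\it inside\/} $ab$ if it is an internal vertex of this arc, and an edge is inside $ab$ if both its ends are. Two disjoint edges of $Q$ {\it cross\/} if their ends alternate on $C$.

\begin{LEM}\label{inside}
Let $ab\in E(Q)$ with $a\in A$ and $b\in B$.
\begin{enumerate}[(i)]
\item No vertex of $Q$ inside $ab$ is adjacent to $a^*$ or $b^*$.
\item Every edge of $Q$ inside $ab$ is adjacent to both $a$ and $b$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $u\in V(Q)$ be inside $ab$. Deleting $uu^*$ from the cycle $a\oC b\,a$ leaves a path from $u$ to $u^*$. An edge from $u$ to $a^*$ or $b^*$ would join this path to $b^*\oC a^*$ and produce a closable path in $G$. This proves (i). Statement (ii) follows from (i) and Lemma~\ref{AB}(iii).
\end{proof}

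Any two crossing edges can be labeled as in the next lemma.

\begin{LEM}\label{cross}
Let $a,a'\in A$ and $b',b\in B$ be distinct vertices that occur on $C$ in the cyclic order $a,a',b',b$, and suppose that $ab',a'b\in E(Q)$. Then the successor $w$ of $a'$ belongs to $B$, and
$$N_Q(a')=\{w,b\},\qquad N_Q(w)=\{a,a'\}.$$
\end{LEM}

\begin{proof}
Let $p=a^-$, and note that $w\in V(H)$. By Lemma~\ref{inside}(i), $p\not\sim a'$. Also $p\not\sim w$, since otherwise $G$ contains the closable path
$$b^+\oC p\;w\oC b'\;a\oC a'\;b\iC (b')^+.$$
Lemma~\ref{AB}(iii) now shows that $a$ is adjacent to the edge $a'w$. Hence $a\sim w$.

Suppose that $w\notin B$. Then $w^+\in V(H)$, and $w^+$ lies on $w\oC b'$. By Lemma~\ref{AB}(ii), $p\sim w^+$ or $a'\sim w^+$. Accordingly, $G$ contains one of the closable paths
$$b^+\oC p\;w^+\oC b\;a'\,w\;a\oC (a')^- \qquad\text{and}\qquad p\iC w^+\,a'\,w\;a\oC (a')^-.$$
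This contradiction shows that $w\in B$.

Choose a neighbor $u\in A-\{a'\}$ of $w$ for which the arc of $uw$ is longest. Then $u^-\not\sim w$, for otherwise replacing the edge $u^-u$ of the path $b^+\oC a'\,b\iC w^+$ by $u^-wu$ gives a closable path in $G$. If $w$ had a neighbor $u'\in A-\{a',u\}$, then $u'$ and $a'$ would both be inside $uw$. By Lemma~\ref{inside}(i), $u'wa'$ would be an induced $P_3$ in $H-N(u^-)$, contrary to Lemma~\ref{AB}(ii). Hence $N_Q(w)=\{a,a'\}$. Reversing the orientation of $C$ and applying this conclusion to $b,w,a',a$ yields $N_Q(a')=\{w,b\}$.
\end{proof}

\begin{LEM}\label{cover}
Either $Q$ has a vertex cover of size at most three, or $E(Q)$ is a matching of size four. Moreover,
\begin{equation}\label{nbound}
n\ge 5|X|-\tfrac52s-5 \qquad\text{and}\qquad d(x)\le|X|\le\tfrac{3}{10}n.
\end{equation}
\end{LEM}

\begin{proof}
We prove the first assertion in three cases.

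\medskip
{\bf\noindent Case 1: Two edges of $Q$ cross.}

Take $a,a',w,b$ as in Lemma~\ref{cross}. We may assume that $\{a,a',b\}$ is not a vertex cover. Let $a_1b_1$, with $a_1\in A$, be any edge that it does not cover. By Lemma~\ref{cross}, this edge is anticomplete to $a'w$. The induced paths $awa'$ and $wa'b$ then force $a\sim b_1$ and $b\sim a_1$. By Lemma~\ref{inside}(ii), the edge $a'w$ is inside neither $ab_1$ nor $a_1b$. So the cyclic order on $C$ is $a,b_1,a',w,a_1,b$.

Lemma~\ref{cross}, applied to $a_1,a,b_1,w$, gives $N_Q(a)=\{a^+,w\}$, and hence $b_1=a^+$. Thus every edge not covered by $\{a,a',b\}$ contains $a^+$. Since $N_Q(a)\cup N_Q(a')=\{a^+,w,b\}$, this last set is a vertex cover.

\medskip
{\bf\noindent Case 2: No two edges of $Q$ cross, and $E(Q)$ is not a matching.}

Choose $ab\in E(Q)$, with $a\in A$, whose arc is longest. All neighbors of $a$ and $b$ in $Q$ lie on this arc. Since $Q$ contains an induced $P_3$, the edge $ab$ is not a component of $Q$. So there is a vertex $u\in V(Q)$ inside $ab$ such that $\{a,b,u\}$ induces a $P_3$.

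Let $a_1b_1$, with $a_1\in A$, be an edge of $Q$ disjoint from $ab$. If it is not inside $ab$, then the absence of crossings implies that both its ends are off the arc and are nonadjacent to $u$. It is then anticomplete to $\{a,b,u\}$, which is impossible. So $a_1b_1$ is inside $ab$, and Lemma~\ref{inside}(ii) gives $ab_1,a_1b\in E(Q)$. As these two edges do not cross, the order on the arc is $a,b_1,a_1,b$.

Suppose that $a_1b_1$ and $a_2b_2$ are two such edges with $b_1\ne b_2$, say with $b_1$ before $b_2$ on $a\oC b$. Then $ab_2$ crosses $a_1b_1$ if $b_2$ comes before $a_1$, and crosses $a_1b$ otherwise. Hence all edges disjoint from $ab$ have the same end in $B$, and $Q$ has a vertex cover of size at most three.

\medskip
{\bf\noindent Case 3: No two edges of $Q$ cross, and $E(Q)$ is a matching.}

Suppose that $Q$ has five edges $e_i=a_ib_i$, where $a_i\in A$ and $1\le i\le5$. They are pairwise anticomplete. By Lemma~\ref{inside}(ii), none is inside another, so their arcs are pairwise disjoint. The five paths $L_i=a_i^*\oC b_i^*$ are therefore edge-disjoint.

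Let $S$ be the set of vertices adjacent to at least two of $e_1,\dots,e_5$. A vertex of $S$ is the center of an induced $P_3$ whose ends lie in two of these edges, and so it is adjacent to all five. A vertex of $G-S$ belongs to or is adjacent to at most one $e_i$. Thus any three vertices of $G-S$ are anticomplete to some $e_i$, and $G-S$ is $P_3$-free. The five edges lie in different components of $G-S$, so toughness gives
\begin{equation}\label{alphaS}
\alpha(G-S)=c(G-S)<|S|.
\end{equation}

We claim that $X\subseteq S\subseteq V(C)-Y$. Let $z\in X$. If $z^-,z^+\in Y$, then the induced path $z^-zz^+$ shows that $z\in S$. Otherwise $z=u^*$ for some $u\in V(Q)$. As $u$ is anticomplete to at least four of the $e_i$, Lemma~\ref{AB}(iii) gives $z\in S$. Next, $S\cap Y=\emptyset$ because $Y$ is anticomplete to $H$. Finally, a vertex $v\in S-V(C)$ would have two neighbors in $A$ or two in $B$, say $a,a'\in A$, and $a^-\iC a'\,v\,a\oC(a')^-$ would be a closable path in $G$. This proves the claim.

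We next find a path $P$ in $G$ with vertex set $V(C)$ and ends $z,z'\in S$ that omits at most two edges of $C$, none of them incident with $Y$. If two vertices of $S$ are consecutive on $C$, delete the edge between them. Otherwise, by~\eqref{alphaS}, there are $z,z'\in S$ with $z^+\sim(z')^+$. Neither successor lies in $X$, so neither lies in $Y$, and we take $P=z\iC(z')^+z^+\oC z'$.

At least three of the paths $L_i$ are subpaths of $P$. Consider one of them. If $z$ and $z'$ can be matched to the two ends of $e_i$, then adding these two edges to $P$ and deleting $a_i^*a_i$ and $b_ib_i^*$ gives a closable path in $G$. Since $z$ and $z'$ are both adjacent to $e_i$, it follows that they have a common neighbor $u_i$ in $e_i$.

Of three such vertices $u_i$, two, say $u$ and $v$, have their neighbors $u^*$ and $v^*$ on the same side along $P$. After exchanging names if necessary, $P=z\cdots u^*u\cdots v^*v\cdots z'$. Now
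$$u^*Pz\;vPz'\;uPv^*$$
is a closable path in $G$, a contradiction. So $Q$ has at most four edges, and the first assertion is proved.

\medskip
The set $W=Y\cup A\cup B$ has $2|X|-s+1$ vertices, and $G[W]$ has the same edges as $Q$. If $Q$ has a vertex cover of size at most three, then $n\ge\frac52(|W|-3)$ by~\eqref{indep}. Otherwise $G[W]$ has $|W|-4\ge2$ components, and toughness gives $n\ge|W|+\frac32(|W|-4)>\frac52(|W|-3)$. This is the first inequality of~\eqref{nbound}. Together with~\eqref{sbound} it yields $n\ge\frac{10}{3}|X|$, and $d(x)\le|X|$ holds because $N(x)\subseteq X$.
\end{proof}

Since $x\in Z$ was arbitrary, every vertex of $Z$ has degree at most $\frac3{10}n$. We use this to examine the neighbors of $x$ in $Z$. Put
$$k=\max\{3,\,|N(x)\cap Z|\}.$$

\begin{LEM}\label{private}
If $y\in N(x)\cap Z$, then $x$ is the only neighbor of $y$ in $Y$, and so $y^+\in A$ and $y^-\in B$. Moreover,
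\begin{equation}\label{kbound}
n\ge\tfrac{10}{3}|X|+\tfrac53k-5.
\end{equation}
\end{LEM}

\begin{proof}
If $y$ has two neighbors in $Y$, then they form with $y$ an induced $P_3$ anticomplete to $H-N(y)$. Hence $Y\cup(V(H)-N(y))$ is independent. Its size is at least $n-|X|-(d(y)-2)>\frac25n$, contrary to~\eqref{indep}. This proves the first statement.

It follows that $N(Y-\{x\})\subseteq X-(N(x)\cap Z)$, so $\frac32s\le|X|-|N(x)\cap Z|$ by~\eqref{indep}. With~\eqref{sbound}, this gives $s\le\frac23(|X|-k)$. Substituting in~\eqref{nbound} proves~\eqref{kbound}.
\end{proof}

For an edge $uv$ of $G$, let $R_{uv}=G-(N(u)\cup N(v))$. This graph contains neither $u$ nor $v$ and is anticomplete to $uv$, so its components are complete.

\begin{LEM}\label{loss}
Let $y\in N(x)\cap Z$ and $\beta=|N(y)\cap(A\cup B)|$. Then $R_{xy}$ has an independent set $I\subseteq X^+\cup X^-$ with
$$|I|\ge 2|X|-s-\max\{4,\beta\}.$$
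\end{LEM}

\begin{proof}
Let $\mu$ be the number of edges of $Q-N(y)$. The set $(X^+\cup X^-)-N(y)$ lies in $R_{xy}$ and spans exactly $\mu$ edges. By Lemma~\ref{private}, it has $2|X|-s-\beta$ vertices. We obtain $I$ by deleting one end of each of these edges, so it suffices to show that $\beta+\mu\le4$ whenever $\mu\ge1$.

Put $a=y^+\in A$ and $b=y^-\in B$. Being bipartite and $P_3$-free, $Q-N(y)$ has pairwise disjoint edges $a_1b_1,\dots,a_\mu b_\mu$, where $a_i\in A$. For $u\in N(y)\cap V(Q)$, the path $xyu$ is induced. Hence
\begin{equation}\label{seesall}
\text{every vertex of $N(y)\cap V(Q)$ is adjacent to every edge $a_ib_i$.}
\end{equation}
In particular, $a\sim b_i$ and $b\sim a_i$ for all $i$.

Suppose first that $\beta=2$. If $\mu\ge3$, then $ab_1,a_1b,a_2b_2,a_3b_3$ are four disjoint edges of $Q$, while $E(Q)$ is not a matching. This contradicts Lemma~\ref{cover}. So $\beta+\mu\le4$.

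Now suppose that $y$ has a neighbor $u\in V(Q)-\{a,b\}$. By symmetry, assume that $u\in A$. Since $a^*=b^*=y$, Lemma~\ref{inside}(i) shows that $u$ is inside neither $ab_1$ nor $a_1b$. The order on $a\oC b$ is therefore $a,b_1,u,a_1,b$. By~\eqref{seesall}, $u\sim b_1$. The edge $a_1b$ is inside $ub_1$, so $u\sim b$ by Lemma~\ref{inside}(ii). Apply Lemma~\ref{cross} to $u,a_1,b,b_1$. As $a_1\sim b$, we obtain $b=a_1^+$ and
$$N_Q(a_1)=\{b,b_1\},\qquad N_Q(b)=\{u,a_1\}.$$
The vertex $u$ was an arbitrary neighbor of $y$ in $A-\{a\}$, so the second equality shows that $N(y)\cap A=\{a,u\}$. As every $a_i$ is adjacent to $b$, it also shows that $\mu=1$. The first equality and~\eqref{seesall} give $N(y)\cap B=\{b\}$. Thus $\beta+\mu=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{Z}(ii), the graph $G[Z]$ has an edge. Whenever $xy$ is such an edge, we keep the notation $C,X,Y,A,B,s,k$ for the objects associated with $x$, and write $X',Y',s',k'$ for those associated with $y$. We also put $S=N(x)\cup N(y)$, so that $\{x,y\}\subseteq S\subseteq X\cup X'$.

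By~\eqref{nbound}, $|S|\le\frac35n$, so $R_{xy}=G-S$ is nonempty. Deleting $S-\{x,y\}$ from $G$ leaves the edge $xy$ and the components of $R_{xy}$. Hence $|S|-2\ge\frac32(c(R_{xy})+1)$, that is,
\begin{equation}\label{cupper}
c(R_{xy})\le\frac{2|S|-7}{3}.
\end{equation}

\begin{CLA}\label{excess}
Every edge $xy$ of $G[Z]$ satisfies $|V(R_{xy})|-c(R_{xy})\ge\frac{n+1}{4}$.
\end{CLA}

\begin{claimproof}
Write $R=R_{xy}$ and
$$r=|X|+|X'|-|S|=|X\cap X'|+|(X\cup X')-S|.$$
At most two vertices of $A\cup B$ lie outside $Z$ by Lemma~\ref{AB}(i), and $x$ is a neighbor of $y$ in $Z-(A\cup B)$. So $y$ has at most $k'+1$ neighbors in $A\cup B$. Since $k'+1\ge4$, Lemma~\ref{loss} gives an independent set $I\subseteq X^+\cup X^-$ of $R$ with $|I|\ge2|X|-s-k'-1$.

By Lemma~\ref{private} with $x$ and $y$ exchanged, $J=Y'-\{y\}$ is an independent set of $s'$ vertices of $R$. Each vertex of $I\cap J$ is next to a vertex of $X$ on $C$, and that vertex also lies in $X'=N(Y')$. Hence $|I\cap J|\le2|X\cap X'|$. A vertex of $I$ with a neighbor in $J$ belongs to $X'-S$, and it has only one such neighbor because $R$ is $P_3$-free. Altogether, at most $2|X\cap X'|+|X'-S|\le2r$ vertices of $J$ belong to $I$ or have a neighbor in $I$. Adding the other vertices of $J$ to $I$, we get
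$$c(R)=\alpha(R)\ge2|X|-s-k'-1+s'-2r.$$

Let $\lambda=r+\frac12(k+k')$. Averaging the last inequality with the one obtained by exchanging $x$ and $y$ gives $c(R)\ge|S|-\lambda-1$. By~\eqref{cupper}, it follows that $\lambda\ge\frac13(|S|+4)$. Averaging~\eqref{kbound} for $x$ and for $y$ now gives
$$n\ge\frac53(|S|+\lambda)-5\ge\frac{20|S|-25}{9}.$$
Thus $5|S|\le\frac14(9n+25)$. Using~\eqref{cupper} again,
$$|V(R)|-c(R)\ge n-\frac{5|S|-7}{3}\ge n-\frac{3n-1}{4}=\frac{n+1}{4},$$
as required.
\end{claimproof}

\begin{CLA}\label{claw}
No vertex of $Z$ has three pairwise nonadjacent neighbors in $Z$.
\end{CLA}

\begin{claimproof}
Suppose that $x,u,v\in Z$ are pairwise nonadjacent neighbors of $y\in Z$. As $xyv$ is an induced $P_3$, the vertex $x$ is adjacent to every edge of $R_{yv}$. So $x$ has at most one nonneighbor in each component of $R_{yv}$. By Claim~\ref{excess}, it has at least $\frac{n+1}{4}$ neighbors in $R_{yv}$, and none of these is adjacent to $v$.

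Likewise, each of $x$ and $v$ has at most one nonneighbor in each component $D$ of $R_{yu}$. Call $D$ {\it exceptional\/} if it contains both a vertex of $N(x)-N(v)$ and a vertex of $N(v)-N(x)$. Then $x$ and $v$ have $|V(D)|-2$ common neighbors in $D$ if $D$ is exceptional, and at least $|V(D)|-1$ otherwise. There are at most two exceptional components. Indeed, if $w_1,w_2\in N(x)-N(v)$ and $w_3\in N(v)-N(x)$ came from three different components, then $vw_3$ and $w_1xw_2$ would form an induced $P_2\cup P_3$. By Claim~\ref{excess}, $x$ and $v$ have at least $\frac{n+1}{4}-2$ common neighbors in $R_{yu}$.

The two sets of neighbors of $x$ just found are disjoint, and neither contains $y$. Therefore
$$d(x)\ge\frac{n+1}{4}+\left(\frac{n+1}{4}-2\right)+1=\frac{n-1}{2}>\frac{3n}{10},$$
contrary to~\eqref{nbound}.
\end{claimproof}

Take an edge $xy$ of $G[Z]$, with its ends named so that $|X'|\le|X|$. The set $A\cup\{x\}$ is independent, so Claim~\ref{claw} shows that $y$ has at most one neighbor in $A\cap Z$. By Lemma~\ref{AB}(i), $y$ has at most two neighbors in $A$. In the same way it has at most two neighbors in $B$. Lemma~\ref{loss} and~\eqref{sbound} now give
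$$c(R_{xy})\ge2|X|-s-4\ge\frac{4|X|-6}{3}.$$
However, $|S|\le|X|+|X'|\le2|X|$, so~\eqref{cupper} gives $c(R_{xy})\le\frac{4|X|-7}{3}$. This contradiction completes the proof.
\end{proof}

\end{document}
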